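# Exact Minimax Risk and Sharp Adaptation for Nonparametric Regression with Non-Regular Errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** The asymptotic minimax risk of nonparametric regression is determined, including its leading constant, for error densities which may have jumps, poles or algebraic zeros. The results cover Hölder balls of every order in every dimension and all $L^q$-losses, $1\le q\le\infty$. For $q<\infty$ the constant is given by a variational formula over finite limit experiments. For errors with singular endpoints, one estimator attains it without knowing the smoothness, the radius or the shape of the error density. For the supremum norm the constant solves an optimal recovery problem in which Chernoff information replaces the squared $L^2$-norm, and it has a closed form up to regularity one.

## 1. Introduction

Convergence rates do not distinguish between the many estimators that attain them. The finer theory of nonparametric regression therefore asks for the leading constant of the minimax risk. For regular errors two answers are classical. Pinsker (1980) found the constant for $L^2$-loss over Sobolev ellipsoids in Gaussian white noise. Nussbaum (1985) and Golubev and Nussbaum (1990) treated regression, and Efromovich and Pinsker (1984) attained the constant without knowing the ellipsoid. Korostelev (1993) and Donoho (1994) found the constant for the supremum norm over Hölder balls; see also Korostelev and Nussbaum (1999) and Bertin (2004). In both Gaussian problems a linear estimator is asymptotically optimal. Nonlinear problems have been solved for classes defined through wavelet coefficients (Donoho and Johnstone, 1998).

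If the error density behaves like $t^{\gamma-1}$, $0<\gamma<2$, at distance $t$ from an endpoint, the rate for regularity $s$ in dimension $d$ improves to $n^{-s/(\gamma s+d)}$, and linear methods fail to reach it. Rates are studied by Härdle et al. (1995), Hall and Van Keilegom (2009) and Selk et al. (2022). Jirak et al. (2014) attain them for $d=1$ with $s$ and $\gamma$ unknown. For $\gamma=d=1$ and $s>2$, Meister and Reiß (2013) prove asymptotic equivalence with a pair of Poisson point processes (PPP). They name minimax bounds and adaptation as uses of this equivalence, and they ask for the statistical consequences of the geometries produced by other exponents $\gamma$.

Optimality beyond rates is known in special problems. Korostelev et al. (1995) obtain the exact Hausdorff risk for monotone support boundaries, and Reiß and Selk (2017) construct minimum variance unbiased estimators of linear functionals. We know of no counterpart, for non-regular errors, of the theorems of Pinsker, Efromovich–Pinsker and Korostelev–Donoho.

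We prove counterparts of all three over Hölder balls. The two minimax theorems need only that the parametric location model has a limit experiment at a polynomial rate. They thus apply to regular and non-regular errors alike, and to our knowledge the one for integrated loss is new even for Gaussian errors. The adaptive estimator, for errors with singular endpoints, is asymptotically as good as the best estimator that knows both the Hölder ball and the error density.

The main obstacle for integrated loss is a mismatch between the two bounds. Lower bounds use perturbations that vanish at the boundaries of small blocks, whereas an estimator faces arbitrary boundary values. We remove it by showing that, in the limit, observing $g$ is at least as informative as observing $\chi g$ for any cut-off function $0\le\chi\le1$.

This step rests on the scale invariance of limit experiments, for which see Strasser (1985). The accompanying localization resembles the blow-up method of the calculus of variations (Fonseca and Müller, 1992). We also use Huber's (1965) clipped likelihood ratios, estimation by pairwise tests (Le Cam, 1986; Birgé, 2006), and a comparison across scales in the spirit of Lepski (1990). The role of Chernoff information in large-deviation risk bounds is known; see Puhalskii and Spokoiny (1998).

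Section 2 states the results. Sections 3 to 5 provide pilot estimators, limit experiments and the localization. Sections 6 to 8 prove the three theorems, and Section 9 discusses them.

## 2. Model and main results

Let $Q=[0,1]^d$. We write $\|\cdot\|_q$ for the norm of $L^q(Q)$ and $\|\cdot\|_{\infty,A}$ for the supremum norm over $A$.

**Definition 2.1.** Let $s=k+\alpha$ with $k\in\mathbb N_0$ and $\alpha\in(0,1]$. For $g\in C^k(\mathbb R^d)$ put
$$[g]_{s,A}=\sup_{x\ne y\in A}\frac{|D^kg(x)-D^kg(y)|}{|x-y|^\alpha},\qquad [g]_s=[g]_{s,\mathbb R^d},\qquad G=\{g:[g]_s\le1\},$$
with Euclidean norms. The parameter set is
$$\Theta(s,L,M)=\{\vartheta:\ [\vartheta]_s\le L,\ \|\vartheta\|_{\infty,Q}\le M\},\qquad L,M>0 .$$
For integer $s$ the theorems assume $M>Ld^{s/2}$.

**Definition 2.2.** For $n=n_0^d$ we observe
$$Y_i=\vartheta(x_i)+\varepsilon_i,\qquad x_i=i/n_0,\quad i\in\{1,\dots,n_0\}^d,$$
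where the $\varepsilon_i$ are i.i.d. with density $f$.

**Definition 2.3.** The density $f$ has *index* $\gamma\in(0,2]$ if, for all $m\ge2$ and all positive $\lambda_1,\dots,\lambda_m$ with sum one, the limit
$$\Psi(t,\lambda)=\lim_{u\downarrow0}u^{-\gamma}\Big(1-\int\prod_{j=1}^m f(y-ut_j)^{\lambda_j}\,dy\Big)\tag{2.1}$$
exists locally uniformly in $t\in\mathbb R^m$, and if $c(1/2)>0$, where $c(\lambda)=\Psi((0,1),(1-\lambda,\lambda))$ for $0<\lambda<1$.

Then $\Psi$ is continuous in $t$ and
$$\Psi(vt+(w,\dots,w),\lambda)=v^\gamma\,\Psi(t,\lambda),\qquad v\ge0,\ w\in\mathbb R.\tag{2.2}$$
Let $H^2(p,p')=\int(\sqrt p-\sqrt{p'})^2$. For any density, $H(f,f(\cdot-t))$ is bounded away from zero outside each neighbourhood of $t=0$. Hence
$$H^2(f,f(\cdot-t))\asymp\min(|t|,1)^\gamma .\tag{2.3}$$
By local asymptotic normality, a regular density with Fisher information $I_f<\infty$ has index $2$ and $c(\lambda)=I_f\lambda(1-\lambda)/2$. Our main interest is the following class.

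**Definition 2.4.** Let $0<\gamma<2$, $a>0$ and $b\ge0$. The density $f$ is of *endpoint type* $(\gamma,a,b)$ if the following hold.

1. It vanishes to the left of a point $y_-$, and $t^{1-\gamma}f(y_-+t)$ is Lipschitz for small $t>0$, with limit $a$ at zero.
2. If $b>0$, it vanishes to the right of a point $y_+$, and $t^{1-\gamma}f(y_+-t)$ is Lipschitz for small $t>0$, with limit $b$.
3. Outside any neighbourhood of these one or two points, $\sqrt f$ is absolutely continuous with a square integrable derivative.

Examples are the uniform and exponential laws, and the gamma and symmetric beta laws with shape $\gamma$. The errors of Meister and Reiß (2013) have $\gamma=1$ and jump sizes $a,b$. Lemma 4.3 shows that every density of endpoint type has index $\gamma$, with
$$c(\lambda)=a\,c_0(\lambda)+b\,c_0(1-\lambda),\qquad c_0(\lambda)=\frac{1-\lambda}{\gamma}\cdot\frac{\Gamma(2-\gamma)\,\Gamma(1+\lambda(\gamma-1))}{\Gamma(1+(1-\lambda)(1-\gamma))}.\tag{2.4}$$

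From now on $\beta=s/(\gamma s+d)$.

**Definition 2.5.** For $\nu>0$ and a finite family $F=(g_1,\dots,g_m)$ of continuous functions, let $\mathcal E_\nu(F)$ be the experiment whose densities $p_1,\dots,p_m$ have the Hellinger transform
$$\int\prod_jp_j^{\lambda_j}=\exp\Big(-\nu\int_Q\Psi\big((g_1(x),\dots,g_m(x)),\lambda\big)\,dx\Big),$$
where indices with $\lambda_j=0$ are omitted. It exists by Lemma 4.1. Let $\rho_\nu(F)$ be its minimax risk for the loss $\|\hat g-g\|_q^q$.

Let $\mathcal P$ be the set of homogeneous polynomials of degree $s$ in $G$, with $\mathcal P=\{0\}$ for non-integer $s$. For $P\in\mathcal P$ put
$$G_P=\big\{g:\ g=0\text{ off }Q,\ \ [P+g]_s\le1,\ \ |D^kg|\le\tfrac12\operatorname{dist}(\cdot,Q^c)^\alpha\big\},$$
and define
$$\kappa_q=\sup\big\{\nu^{q\beta}\rho_\nu(F):\ \nu>0,\ P\in\mathcal P,\ F\subset G_P\text{ finite}\big\}.\tag{2.5}$$

**Theorem 2.1.** *Let $f$ have index $\gamma$, and let $1\le q<\infty$. Then $0<\kappa_q<\infty$ and*
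$$\inf_{\hat\vartheta}\sup_{\vartheta\in\Theta(s,L,M)}E_\vartheta\|\hat\vartheta-\vartheta\|_q^q=(\kappa_q+o(1))\,L^{q(1-\gamma\beta)}\,n^{-q\beta}.\tag{2.6}$$

**Theorem 2.2.** *Fix $1\le q<\infty$, $0<s_{\min}<s_{\max}$, and either one endpoint $y_-$ or two endpoints $y_\pm$. There is an estimator, depending on nothing else, whose maximal risk over $\Theta(s,L,M)$ equals the right-hand side of (2.6). This holds for all $s\in[s_{\min},s_{\max}]$, all $L,M$, and every density of endpoint type with these singular endpoints, whatever its parameters $(\gamma,a,b)$.*

For the supremum norm define
$$I_A(g,\lambda)=\int_A\big(c(\lambda)\,g_+^\gamma+c(1-\lambda)\,g_-^\gamma\big),\qquad \mathcal C(g)=\sup_{0<\lambda<1}I_{\mathbb R^d}(g,\lambda),$$
$$\omega=\sup\{g(0):\ g\in G,\ \mathcal C(g)\le1\}.\tag{2.7}$$

**Theorem 2.3.** *Let $f$ have index $\gamma$, and let $Q_0\subset(0,1)^d$ be a closed cube of positive volume. Then $0<\omega<\infty$ and*
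$$\inf_{\hat\vartheta}\sup_{\vartheta\in\Theta(s,L,M)}E_\vartheta\|\hat\vartheta-\vartheta\|_{\infty,Q_0}=(\omega+o(1))\,L^{1-\gamma\beta}\Big(\frac{d\,\log n}{2^\gamma(\gamma s+d)\,n}\Big)^{\beta}.$$
*For $s\le1$, with $v_d$ the volume of the unit ball,*
$$\omega=\Big(v_d\,\frac{\Gamma(1+\gamma)\Gamma(1+d/s)}{\Gamma(1+\gamma+d/s)}\,\sup_{0<\lambda<1}c(\lambda)\Big)^{-\beta}.\tag{2.8}$$

The estimators behind Theorems 2.1 and 2.2 are built as follows.

1. Divide $Q$ into blocks that carry a large but fixed amount of information.
2. On each block, use a small fraction of the data to place the function in one of finitely many neighbourhoods, up to a polynomial.
3. Subtract a known function and apply a cut-off. This reduces the block problem to the problems in (2.5).
4. Use their minimax estimators where the cut-off equals one, and a pilot estimator elsewhere.
5. For adaptation, estimate the actual $L^q$-loss of each candidate from held-out observations near $y_-$. Pass from smooth to rough candidates, and switch only when the gain is significant.

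The letters $C$ and $c'$ denote positive constants, independent of $n$ and $\vartheta$, whose values may vary. Three standard facts are used repeatedly.

* On a cube of side $\sigma$, every $g\in G$ is within $C\sigma^s$ of a polynomial of degree at most $k$.
* On such a cube, a polynomial of bounded degree has gradient at most $C/\sigma$ times its supremum (Markov's inequality).
* A subset of $G$ on which $\int_Q|g|^\gamma$ is bounded is relatively compact in $C^k_{\rm loc}$, with limit points in $G$. The analogous statement holds in $C^k(Q)$ under a bound on $[g]_{s,Q}$. Under such a bound, $\int_Q|g|^\gamma\to0$ therefore implies $\|g\|_{C^k(Q)}\to0$.

## 3. Pilot estimators

We begin with a test that attains the Chernoff exponent and tolerates a small misspecification.

**Lemma 3.1.** *Let $\lambda_0\in(0,1/2]$ and $\eta>0$. There is $C$ such that any two product densities $\bigotimes p_i$ and $\bigotimes p_i'$ admit a test with the following property. Under any product density $\bigotimes p_i^*$, and for any $\lambda\in[\lambda_0,1-\lambda_0]$, the test selects $\bigotimes p_i'$ with probability at most*
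$$\exp\sum_i\Big\{-\Big(1-\int p_i^{1-\lambda}p_i'^{\,\lambda}\Big)+\eta H^2(p_i,p_i')+CH^2(p_i,p_i^*)\Big\}.$$
*The same holds with the two hypotheses exchanged.*

*Proof of Lemma 3.1:* Let $\psi_i$ be $p_i'/p_i$ clipped to $[1/K,K]$, where $K\ge4$ and $0/0=1$. Select $\bigotimes p_i'$ if $\prod\psi_i>1$. We drop the index $i$. Since $\int p\,1\{p'<p/K\}\le4H^2(p,p')$,
$$\int\psi^\lambda p\le\int p^{1-\lambda}p'^{\,\lambda}+4K^{-\lambda_0}H^2(p,p').$$
The function $v=\psi^\lambda-1$ satisfies $|v|\le K$ and $|v|\sqrt p\le(1+\sqrt K)|\sqrt{p'}-\sqrt p|$. Writing $p^*-p=2\sqrt p(\sqrt{p^*}-\sqrt p)+(\sqrt{p^*}-\sqrt p)^2$ gives
$$\int\psi^\lambda(p^*-p)=\int v\,(p^*-p)\le2(1+\sqrt K)H(p,p')H(p,p^*)+KH^2(p,p^*).$$
Choose $K$ with $4K^{-\lambda_0}\le\eta/2$, and bound the mixed term by $\frac\eta2H^2(p,p')+CH^2(p,p^*)$. The claim follows from $\mathbb P(\prod\psi_i\ge1)\le\prod E\psi_i^\lambda$ and $x\le e^{x-1}$. Exchanging the hypotheses replaces $\psi_i$ by $1/\psi_i$. $\square$

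To split the sample, we sort the indices $i$ by the residue of their first coordinate modulo some $J\le2\log n$. A union of $\tau J$ residue classes is a *sub-design of density* $\tau$. All cubes on which we estimate have side at least $n^{c'-1/d}$, so every sub-design is asymptotically equidistributed in them.

For given endpoints, let $\mathcal F_n^{\zeta}(\gamma,a,b)$ be the set of error laws on $[y_-,\infty)$ with
$$\Big|\frac{\mathbb P(\varepsilon\le y_-+t)}{at^\gamma/\gamma}-1\Big|\le\frac{\zeta}{\log n}\qquad\text{for }e^{-\log^2n}\le t\le(\log n)^{-2}.$$
If $b>0$, we also require $\varepsilon\le y_+$ and the mirror condition at $y_+$ with $b$.

**Proposition 3.1.** *Let $f$ have index $\gamma$, fix a degree $k'$, and let the cube $B$ contain $N$ points of a sub-design.*

*(a) These observations yield a polynomial $\tilde\vartheta$ of degree at most $k'$, bounded by $2\log n$ on $B$, with the following property. If $|\vartheta|\le\log n$ and $\vartheta$ is within $\Delta$ of a polynomial of degree at most $k'$ on $B$, then for large $n$*
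$$\mathbb P_\vartheta\big(\|\tilde\vartheta-\vartheta\|_{\infty,B}>t\big)\le Ce^{-Nt^\gamma/C},\qquad C(\Delta+N^{-1/\gamma})\le t\le(\log n)^{-2}.\tag{3.1}$$
*Here $C$ depends only on $f,k',d$.*

*(b) If $f$ is of endpoint type, $\tilde\vartheta$ can be chosen to depend on the error law only through $y_-$, and (3.1) holds uniformly over $\mathcal F^2_n(\gamma,a,b)$.*

*Proof of Proposition 3.1:* All norms are supremum norms on $B$.

(a) Take a maximal $N^{-1/\gamma}$-separated set of polynomials bounded by $2\log n$. Test all pairs by Lemma 3.1 with $\lambda=1/2$ and $\eta=1/4$. Let $D(\pi)$ be the largest distance from $\pi$ to a polynomial that beats it, or zero if there is none. Let $\tilde\vartheta$ minimize $D$. If $\pi_0$ is a net point within $\Delta+N^{-1/\gamma}$ of $\vartheta$, then $\|\tilde\vartheta-\pi_0\|\le\max(D(\tilde\vartheta),D(\pi_0))=D(\pi_0)$.

By Markov's inequality, $|\pi-\pi_0|\ge\|\pi-\pi_0\|/2$ on a subcube occupying a fixed fraction of $B$. By (2.3), $\pi$ therefore beats $\pi_0$ with probability at most
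$$\exp\big(-c'N\min(\|\pi-\pi_0\|,1)^\gamma+CN(\Delta+N^{-1/\gamma})^\gamma\big).$$
At most $C(uN^{1/\gamma})^C$ net points lie within distance $u\ge N^{-1/\gamma}$ of $\pi_0$. Summing over dyadic shells gives (3.1). The points at distance above one contribute at most $(N\log n)^Ce^{-c'N}$, which is absorbed in this bound.

(b) We use a linear programme of the kind studied by Jirak et al. (2014) and Selk et al. (2022). Let $\tilde\vartheta$ maximize $\int_B\pi$ subject to $\|\pi\|\le2\log n$ and $\pi(x_i)\le Y_i-y_-$; put $\tilde\vartheta=0$ if this is infeasible. If $\|\vartheta-\pi_0\|\le\Delta$, then $\pi_0-\Delta$ is feasible. Hence $v=\tilde\vartheta-\pi_0$ has mean at least $-\Delta$ on $B$.

Divide $B$ into $K^d$ congruent subcubes, and let $\xi$ be the largest of the subcube minima of $\varepsilon_i-y_-$. Each subcube contains a point where $v\le\Delta+\xi$, so $v\le\Delta+\xi+C\|v\|/K$ on $B$. Since $|v|=2v_+-v$, the mean of $|v|$ is at most $3\Delta+2\xi+C\|v\|/K$. For large fixed $K$, equivalence of norms yields $\|v\|\le C(\Delta+\xi)$. Finally, $\mathbb P(\xi>t)\le K^d\exp(-c'N\,\mathbb P(\varepsilon\le y_-+t))$. $\square$

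A *pilot of mesh $h$* applies this estimator on each cube of a regular partition with side $\asymp h$. If $\Delta+N^{-1/\gamma}=O(r)$ with $r\le n^{-c'}$, integration of (3.1) gives, on each cube and for every $p\ge1$,
$$E_\vartheta\|\tilde\vartheta-\vartheta\|_{\infty,B}^p=O(r^p).\tag{3.2}$$

## 4. Limit experiments on blocks

We use the following facts on experiments with a finite parameter set (Le Cam, 1986). The Hellinger transform determines the experiment up to equivalence, and it is multiplicative under products. If Hellinger transforms converge pointwise, the experiments converge in Le Cam distance to an experiment with the limiting transform. In that case every risk function for a bounded loss in the limit can be matched asymptotically, and Bayes risks converge. Our losses are convex, so randomized estimators are not needed.

**Lemma 4.1.** *Let $B=x_B+\sigma Q$ and $u\to0$, with $\tau n\sigma^du^\gamma\to\nu$. The observations $u\,g((x_i-x_B)/\sigma)+\varepsilon_i$, $g\in F$, taken on a sub-design of density $\tau$ in $B$, converge to $\mathcal E_\nu(F)$. The convergence is uniform in the position of $B$.*

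*Proof of Lemma 4.1:* Put $z_i=(x_i-x_B)/\sigma$. By (2.1) the logarithm of the Hellinger transform is $-u^\gamma\sum_i\Psi((g_j(z_i))_j,\lambda)+o(1)$. This is a Riemann sum of a continuous function. $\square$

The next lemma is the cut-off principle.

**Lemma 4.2.** *Let $\chi_S:Q\to[0,1]$ be finitely many continuous functions with disjoint supports, and let the functions $\phi_S$ be continuous. Then $\mathcal E_\nu(F)$ is at least as informative as*
$$\bigotimes_S\mathcal E_\nu\big((\chi_S(g-\phi_S))_{g\in F}\big).$$

*Proof of Lemma 4.2:* Put $\chi_0=(1-\sum_S\chi_S^\gamma)^{1/\gamma}$. By (2.2), at every point of $Q$,
$$\Psi((g_j)_j,\lambda)=\sum_S\Psi\big((\chi_S(g_j-\phi_S))_j,\lambda\big)+\Psi\big((\chi_0g_j)_j,\lambda\big).$$
So $\mathcal E_\nu(F)$ is equivalent to the stated product with the additional factor $\mathcal E_\nu((\chi_0g)_{g\in F})$. $\square$

The last lemma of this section belongs to the parametric theory. See Ibragimov and Has'minskii (1981) for the Poisson limits, and Hayashi (2010) for formulae of the type (2.4).

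**Lemma 4.3.** *A density of endpoint type $(\gamma,a,b)$ has index $\gamma$ and satisfies (2.4). Moreover, $\mathcal E_\nu(F)$ is the limit, as $T\to\infty$, of observing two independent PPP on $Q\times[-T,T]$ with intensities*
$$\nu a\,(y-g(x))_+^{\gamma-1},\qquad \nu b\,(g(x)-y)_+^{\gamma-1}.\tag{4.1}$$
*Powers of $z_+$ are read as zero for $z\le0$.*

*Proof of Lemma 4.3:* Let $\Xi(z)=\sum\lambda_jz_j-\prod z_j^{\lambda_j}$, so that $0\le\Xi(z)\le C\max_{j,l}(\sqrt{z_j}-\sqrt{z_l})^2$. The bracket in (2.1) equals $\int\Xi((f(y-ut_j))_j)\,dy$.

At a small distance $z$ from a singular endpoint, $((\sqrt f)')^2\le Cz^{\gamma-3}$. For bounded $t$ and large $T$, the points farther than $Tu$ from these endpoints therefore contribute $O(u^\gamma T^{\gamma-2}+u^2)$. On the remaining intervals substitute $y=y_\pm+uz$. The rescaled densities converge in $L^1$, uniformly for bounded $t$. Letting $T\to\infty$ gives (2.1) with
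$$\Psi(t,\lambda)=a\int\Xi\big(((z-t_j)_+^{\gamma-1})_j\big)dz+b\int\Xi\big(((t_j-z)_+^{\gamma-1})_j\big)dz .$$
PPP with integrable intensities $\mu_j$ have Hellinger transform $\exp(-\int\Xi((\mu_j)_j))$. This proves the assertion on (4.1).

For (2.4), put $A=(1-\lambda)(\gamma-1)$ and $A'=\lambda(\gamma-1)$. We have
$$\gamma z^A(z-1)^{A'}=\frac{d}{dz}\big(z^A(z-1)^{A'+1}\big)+Az^{A-1}(z-1)^{A'}.$$
For $\gamma<1$ and $t=(0,1)$, the first integral in $\Psi$ is thus
$$-\frac A\gamma\int_1^\infty z^{A-1}(z-1)^{A'}dz=-\frac A\gamma\,\mathrm B(A'+1,1-\gamma)=c_0(\lambda).$$
That first integral and $c_0(\lambda)$ are both holomorphic in $0<\operatorname{Re}\gamma<2$, so they agree for all $\gamma\in(0,2)$. Reflection gives $c_0(1-\lambda)$ for the second integral. $\square$

## 5. Localization of the Hölder class

A cut-off usually multiplies the Hölder seminorm by a constant, which would spoil an exact bound. After a suitable known function has been subtracted, the factor is close to one.

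**Lemma 5.1.** *Let $0<\epsilon\le1/4$. There are $\delta\in(0,1]$ and finitely many sets $U\subset G$, bounded in $\|\cdot\|_{\infty,Q}$, with the following properties.*

*(a) Every subset of $G$ with $\|\cdot\|_{\infty,Q}$-diameter at most $2\delta$ lies in $\pi+U$ for one of these sets and some polynomial $\pi$ of degree at most $k$.*

*(b) Each $U$ comes with finitely many non-overlapping cubes $S=x_S+\sigma_SQ\subset Q$. Each cube carries a smooth function $\chi_S$ with values in $[0,1]$ and support in its interior, a smooth function $\phi_S$, and some $P_S\in\mathcal P$. The set $A_U=\bigcup_S\{\chi_S=1\}$ has volume at least $1-2\epsilon$, and*
$$\frac{(\chi_S(g-\phi_S))(x_S+\sigma_S\,\cdot)}{(1+4\epsilon)\,\sigma_S^s}\in G_{P_S}\qquad\text{for all }g\in U.\tag{5.1}$$

*Proof of Lemma 5.1:* Fix a smooth $\chi$ with values in $[0,1]$ and support in $(0,1)^d$, equal to one on a set of volume at least $1-\epsilon$. Write $\nabla w=w(x)-w(y)$ and $\mathcal R=D^k(\chi v)-\chi D^kv$. Then
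$$\nabla D^k(P+\chi v)=(1-\chi(y))\,\nabla D^kP+\chi(y)\,\nabla D^k(P+v)+(\nabla\chi)\,D^kv(x)+\nabla\mathcal R.\tag{5.2}$$
The remainder $\mathcal R$ involves only derivatives of $v$ of order below $k$. For $x\in Q$ and any $y$, the last two terms are thus at most $C\|v\|_{C^k(Q)}|x-y|^\alpha$. The first two form a convex combination, and $\chi(y)=0$ if $y\notin Q$. By the third standard fact, there is $\delta_0>0$ such that, for $P\in\mathcal P$,
$$[P+v]_{s,Q}\le1+3\epsilon,\quad\|v\|_{\infty,Q}\le\delta_0\quad\Longrightarrow\quad\frac{\chi v}{1+4\epsilon}\in G_{P/(1+4\epsilon)}.\tag{5.3}$$
The distance condition in $G_P$ holds here because $D^k(\chi v)$ is small and the support of $\chi$ stays away from $\partial Q$.

We show that each $g_0\in G$ has a $\|\cdot\|_{\infty,Q}$-neighbourhood in $G$ which satisfies (b).

*Non-integer $s$.* Let $g_\eta$ be the convolution of $g_0$ with a smooth probability kernel of bandwidth $\eta$, supported in the ball of radius $\eta$. Then $[g_\eta]_s\le1$, $|D^k(g_0-g_\eta)|\le\eta^\alpha$ and $|D^{k+1}g_\eta|\le C\eta^{\alpha-1}$. At distance $t=|x-y|$, the Hölder quotient of $g_0-g_\eta$ is therefore at most
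$$\min\{2,\ 1+C(t/\eta)^{1-\alpha},\ 2(\eta/t)^\alpha\}.$$
It can exceed $1+\epsilon$ only if $t/\eta$ lies in a fixed compact subinterval of $(0,\infty)$.

Choose $K\ge1/\epsilon$ small bandwidths for which these ranges of $t$ are disjoint, and let $\phi$ be the average of the corresponding functions $g_\eta$. Then $[g_0-\phi]_s\le1+2\epsilon$ and $\|g_0-\phi\|_{\infty,Q}\le\delta_0/2$.

Since $\phi$ is smooth, its Hölder quotients are at most $\epsilon$ for $t\le t_0$, with some $t_0>0$. For such $t$, the quotients of $g-\phi$ are at most $1+\epsilon$ for all $g\in G$. For $t>t_0$, the quotients of $g-g_0$ on $Q$ are at most $\epsilon$ once $\|g-g_0\|_{\infty,Q}$ is small. Hence (5.3) applies to $v=g-\phi$ and $P=0$, with the single cube $S=Q$.

*Integer $s$.* By Rademacher's theorem, $g_0$ has a Taylor expansion of order $s$ at almost every point, and the Taylor polynomial belongs to $G$. By Egorov's theorem the expansion is uniform on a subset of $Q$ of volume at least $1-\epsilon$. Take a regular partition with small mesh $\sigma$, and keep the cubes $S$ that meet this subset.

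Each of them has a polynomial $\phi_S\in G$ of degree at most $s$ with $\|g_0-\phi_S\|_{\infty,S}\le\delta_0\sigma^s/2$. Let $P$ be the homogeneous part of degree $s$ of $\phi_S$, and put $v=\sigma^{-s}(g-\phi_S)(x_S+\sigma\cdot)$. Then $[P+v]_s=[g]_s\le1$. So (5.3) applies whenever $\|g-g_0\|_{\infty,Q}\le\delta_0\sigma^s/2$.

*The finite cover.* The functions in $G$ whose Taylor polynomial of degree $k$ at zero vanishes form a compact subset of $C(Q)$. Cover it by finitely many of the neighbourhoods above, taken as balls with their radii halved. Let the sets $U$ be the full balls, and let $\delta\le1$ be at most a quarter of the smallest radius. This gives (a). $\square$

## 6. The integrated risk

In this section and the next,
$$h=(nL^\gamma)^{-1/(\gamma s+d)},\qquad r=Lh^s=L^{1-\gamma\beta}n^{-\beta}.$$
A *$\nu$-partition* divides $Q$ into congruent half-open blocks $B$ with corners $x_B$ and side $\sigma\sim\nu^{1/(\gamma s+d)}h$. With $u=L\sigma^s$ we have $u\sim\nu^\beta r$ and $n\sigma^du^\gamma\to\nu$.

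**Proposition 6.1.** *The minimax risk in (2.6), divided by $r^q$, has lower limit at least $\kappa_q$. Moreover $0<\kappa_q<\infty$.*

*Proof of Proposition 6.1:* Fix $\nu$, $P$ and a finite $F\subset G_P$. On a $\nu$-partition consider
$$\vartheta=LP+u\sum_Bg_B\big((\cdot-x_B)/\sigma\big),\qquad g_B\in F.$$
The seminorm of $\vartheta$ is at most $L$ on each block, since translating $P$ changes it by a polynomial of degree at most $k$. For integer $s$, subdividing line segments gives $[\vartheta]_s\le L$. For non-integer $s$ and points $x,y$ not in the same block, the distance condition in $G_P$ bounds both $|D^k\vartheta(x)|$ and $|D^k\vartheta(y)|$ by $L|x-y|^\alpha/2$. Finally $|P(x)|\le|x|^s$, so $\vartheta\in\Theta(s,L,M)$ for large $n$.

Draw the $g_B$ independently from a least favourable prior for $\mathcal E_\nu(F)$. The loss is additive over blocks and the blocks are independent, so the Bayes risks add up. Estimators of $g_B$ may be truncated at $\max_{g\in F}\|g\|_{\infty,Q}$. By Lemma 4.1 the total Bayes risk is
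$$u^q(\rho_\nu(F)+o(1))=r^q(\nu^{q\beta}\rho_\nu(F)+o(1)).$$
Taking the supremum proves the lower bound.

Comparison with (3.2) shows $\kappa_q<\infty$. Two distinct elements of $G_0$ have laws with positive Hellinger affinity, so $\kappa_q>0$. $\square$

With Theorem 2.2 in mind, we prove the upper bound for slightly larger classes. Call a sequence of classes $\Theta_n$ *locally of type $(s,L)$* if its members are bounded by $\log n$ on $Q$ and, for every fixed $R$,
$$\sup_{\vartheta\in\Theta_n}\ \sup_B\ \inf_{[\vartheta']_s\le L}\|\vartheta-\vartheta'\|_{\infty,B}=o(r).$$
Here $B$ ranges over the cubes in $Q$ of side at most $Rh$.

**Proposition 6.2.** *Let $\Theta_n$ be locally of type $(s,L)$, and let $\epsilon'>0$.*

*(a) There are a power of two $J$ and estimators $\hat\vartheta$, not using the residue class $0$ modulo $J$, such that*
$$\limsup_{n\to\infty}\ r^{-q}\sup_{\vartheta\in\Theta_n}E_\vartheta\|\hat\vartheta-\vartheta\|_q^q\le\kappa_q+\epsilon'.$$

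*(b) If $f$ is of endpoint type, the estimators can be chosen so that this holds uniformly over the error laws in $\mathcal F^2_n(\gamma,a,b)$.*

*Proof of Proposition 6.2:* (a) Fix $\epsilon\le1/4$ and apply Lemma 5.1. Let $K$ bound all members of the sets $U$ on $Q$. Choose a power of two $J\ge2/\epsilon$, and then a large $\nu$. The residue classes $2,\dots,J-1$ form the *main sample*, of density $\tau\ge1-\epsilon$.

We first construct an estimator for each $U$. Let $F$ be a finite $\eta$-net of $U$ in $\|\cdot\|_{\infty,Q}$. By (2.2) and (5.1), the factor for $S$ in Lemma 4.2, applied to $\mathcal E_{\tau\nu}(F)$, is an experiment $\mathcal E_{\nu_S}(F_S)$ with
$$F_S\subset G_{P_S},\qquad\nu_S=\tau\nu\,\sigma_S^{\gamma s+d}(1+4\epsilon)^\gamma.$$
By (2.5), this factor allows us to estimate $\chi_S(g-\phi_S)$ on $S$ with risk at most
$$\sigma_S^{d+qs}(1+4\epsilon)^q\kappa_q\nu_S^{-q\beta}\le\sigma_S^d\,(1+4\epsilon)^q\kappa_q(\tau\nu)^{-q\beta}.$$
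Add $\phi_S$, truncate at $\pm K$ and sum over $S$. This gives an estimator $\hat g_U$ in $\mathcal E_{\tau\nu}(F)$ with
$$\max_{g\in F}E_g\int_{A_U}|\hat g_U-g|^q\le(1+4\epsilon)^q\kappa_q(\tau\nu)^{-q\beta}.\tag{6.1}$$

By Lemma 4.1, the same bound is attained up to $o(1)$ from the main sample on any block of a $\nu$-partition. By (2.3), changing $g$ by at most $2\eta$ changes the law of these data by at most $C(\nu\eta^\gamma)^{1/2}$ in total variation. We take $\eta$ so small that (6.1) holds, with an extra term $\epsilon\nu^{-q\beta}+o(1)$, for every function within $\eta$ of $U$.

Now compute two pilots of mesh $h$, namely $\tilde\vartheta$ from residue class $1$ and $\check\vartheta$ from the main sample. On a block $B$ put $g=\vartheta(x_B+\sigma\cdot)/u$, and define $\tilde g$ likewise from $\tilde\vartheta$. Consider the set
$$\{g'\in G:\|g'-\tilde g\|_{\infty,Q}\le\delta\}.$$
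If it is empty, use $\check\vartheta$ on $B$. Otherwise choose $(\pi,U)$ for it by Lemma 5.1(a), and subtract the rescaled polynomial $\pi$ from the main sample. Estimate $g$ by $\pi+\hat g_U$ on $A_U$, and use $\check\vartheta$ on the rest of the block. The choice of $(\pi,U)$ is independent of the main sample.

Let $Z=\|\tilde g-g\|_{\infty,Q}$. The function $g$ is within $o(1)$ of $G$. On $\{Z\le\delta/2\}$ the set above is therefore non-empty, $g-\pi$ is within $o(1)$ of $U$, and the extended bound (6.1) applies. By (3.2), the rest of the block contributes at most $C\epsilon\,r^q|B|$. This $C$ does not depend on $\epsilon$ or $\nu$, because $\tau\ge1/2$.

On $\{Z>\delta/2\}$, the conditional risk on the block is at most $C\big(u^q(2K+1+Z)^q+r^q\big)|B|$. A block meets $O(\nu)$ pilot cubes, so (3.2) gives $EZ^p\le C_{p,J}\,\nu^{1-p\beta}$ for every $p$. For large $\nu$ this event thus contributes at most $\epsilon\,r^q|B|$.

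Summing over blocks, the upper limit in (a) is at most $(1+4\epsilon)^q(1-\epsilon)^{-q\beta}\kappa_q+C\epsilon$. This proves (a).

(b) Take both pilots from Proposition 3.1(b). It remains to choose $\hat g_U$ suitably. By Lemma 4.3, the bound (6.1) is attained up to an arbitrarily small error from the PPP (4.1), with $\tau\nu$ in place of $\nu$ and some finite $T>K+1$. Since $F$ is finite, we may take $\hat g_U$ to be a continuous $L^q$-valued function of the two point configurations, bounded by $K$. The total variation bound used above also holds for these PPP, uniformly in $T$. So the risk bound extends to the closure of $U$ as before.

Let $Y_i'$ be the main sample after subtraction of the polynomial. Apply $\hat g_U$ to the points
$$\big((x_i-x_B)/\sigma,\ (Y_i'-y_-)/u\big)\in Q\times[-T,T],$$
and, if $b>0$, to the analogous points for $y_+$.

Take any sequence of error laws in $\mathcal F_n^2(\gamma,a,b)$ and any sequence of rescaled regression functions within $o(1)$ of $U$. Along a subsequence the functions converge uniformly to some $g$ in the closure of $U$. Each observation yields a point with probability $O(u^\gamma)$, no observation contributes to both configurations, and the mean measures converge weakly to (4.1). By the Poisson limit theorem for triangular arrays, the configurations converge jointly in law to the two independent PPP. Hence the risks converge. This gives the required uniform version of (6.1), and the rest of the proof is unchanged. $\square$

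Propositions 6.1 and 6.2(a) prove Theorem 2.1.

## 7. Sharp adaptation

Fix the true $f,s,L,M$. We call an event *overwhelming* if its complement has probability $O(n^{-p})$ for every $p$, uniformly over $\Theta(s,L,M)$. The final estimator is truncated at $\pm\log n$, and is set to zero if a step below is undefined. Complements of overwhelming events therefore do not affect the risk.

Put $J_n=2^{\lfloor\log\log n\rfloor}$. The residue class $J_n$ modulo $2J_n$ is the *tail sample*, and the class $0$ modulo $2J_n$ is the *validation sample* $V$. All other observations form the *training sample*.

**Lemma 7.1.** *The tail sample yields estimators $(\hat\gamma,\hat a,\hat b)$ which are within $n^{-c'}$ of $(\gamma,a,b)$ on an overwhelming event.*

*Proof of Lemma 7.1:* Partition $Q$ into cubes of side $\asymp n^{-1/(2d)}$. Let $\hat\varepsilon_i$ be $Y_i+y_-$ minus the smallest tail observation in the cube of $x_i$. On each cube, $\vartheta$ oscillates by $O(n^{-\min(s,1)/(2d)})$. Since $\gamma<2$, the smallest error in every cube is within $n^{-1/5}/2$ of $y_-$ on an overwhelming event. Then
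$$\max_i|\hat\varepsilon_i-\varepsilon_i|\le n^{-c_1},\qquad c_1=\min(s_{\min},1)/(5d).$$

Let $\hat F(t)$ be the fraction of the $\hat\varepsilon_i$ below $y_-+t$, and take $t=n^{-c_1/2}$. On an overwhelming event, the empirical distribution function of the true errors is uniformly within $n^{-1/3}$ of its mean. Also $\mathbb P(\varepsilon\le y_-+t)=(a/\gamma)t^\gamma(1+O(t))\ge c'n^{-1/5}$. Hence $\hat F(t)$ and $\hat F(2t)$ have polynomially small relative errors. Put
$$\hat\gamma=\log_2\big(\hat F(2t)/\hat F(t)\big),\qquad\hat a=\hat\gamma\,\hat F(t)\,t^{-\hat\gamma}.$$
Define $\hat b$ in the same way at $y_+$, or put $\hat b=0$ if there is one endpoint. $\square$

We condition on the tail sample and assume this event. For large $n$, the true error law belongs to $\mathcal F_n^1(\hat\gamma,\hat a,\hat b)$, and this set is contained in $\mathcal F_n^2(\gamma,a,b)$.

Let $\delta_n=\lceil\log n\rceil^{-2}$. List all pairs $(s_j,L_j)$ of multiples of $\delta_n$ in $[s_{\min},s_{\max}+1]\times(0,\log n]$, with $s_j$ non-increasing in $j=1,\dots,j_{\max}$. Put
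$$h_j=n^{-1/(\hat\gamma s_j+d)},\qquad r_j=h_j^{s_j},\qquad\Lambda=(\log n)^{2/\hat\gamma},\qquad\Theta_j=\bigcup_{s_j-\delta_n<s'\le s_j}\Theta(s',L_j,\log n).$$
Then $h_j$ is non-increasing and $r_j$ is non-decreasing. Let $j_0$ be the index obtained by rounding $(s,L)$ upwards.

From the training sample we compute two estimators for each $j$.

* $\tilde\vartheta_j$ is the pilot of Proposition 3.1(b), with degree $\lceil s_{\max}\rceil$, on a dyadic partition of mesh $\asymp h_j$.
* $w_j^0$ is minimax up to $e^{-n}$ for the loss $\|\cdot\|_q^q$, jointly over $\vartheta\in\Theta_j$ and error laws in $\mathcal F^1_n(\hat\gamma,\hat a,\hat b)$.

The *$j$-cells* are the dyadic cubes with side in $(h_j/(2\log n),\,h_j/\log n]$, and $\Pi_j$ denotes averaging over them. The $j$-th candidate is
$$w_j=\tilde\vartheta_j+\Pi_j\big[(w_j^0-\tilde\vartheta_j)\text{ truncated at }\pm\Lambda r_j\big].$$
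For $l\le j$, the function $w_l$ is a polynomial on every $j$-cell. For $j\ge j_0$ we have $h_j^s\le Cr_j$, so by (3.1) the event
$$\|\tilde\vartheta_j-\vartheta\|_{\infty,Q}\le\Lambda r_j\quad\text{for all }j\ge j_0\tag{7.1}$$
is overwhelming.

**Lemma 7.2.** *Uniformly over $\Theta(s,L,M)$, we have $E_\vartheta\|w_{j_0}-\vartheta\|_q^q\le(\kappa_q+o(1))r^q$.*

*Proof of Lemma 7.2:* The integers are grid points, so every $s'$ occurring in $\Theta_{j_0}$ has the same $k$ as $s$. Also $|s'-s|\log n\to0$ and $L_{j_0}\to L$. For $\sigma=Rh$, a member $\vartheta$ of $\Theta(s',L_{j_0},\log n)$ thus satisfies $[\vartheta(x_B+\sigma\cdot)/(L\sigma^s)]_{s'}\le1+o(1)$. After subtraction of Taylor polynomials, every sequence of such functions has a subsequence converging locally uniformly to an element of $G$. Hence $\Theta_{j_0}$ is locally of type $(s,L)$.

Every power of two divides $J_n$ for large $n$, so the estimators of Proposition 6.2(b) use only the training sample. The asserted bound therefore holds for $w_{j_0}^0$.

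Write $j=j_0$. On (7.1) the truncation does not increase the error, and $\Pi_j$ is a contraction on $L^q$. Therefore
$$\|w_j-\vartheta\|_q\le\|w_j^0-\vartheta\|_q+\|(\mathrm{Id}-\Pi_j)(\vartheta-\tilde\vartheta_j)\|_q .$$
By Taylor's formula and Markov's inequality, the oscillation of $\vartheta-\tilde\vartheta_j$ on a $j$-cell inside a pilot cube $B$ is at most
$$C\big(r+\|\vartheta-\tilde\vartheta_j\|_{\infty,B}\big)(\log n)^{-\min(s,1)}.$$
By (3.2), the last term of the previous display is $o(r)$ in $q$-th mean. $\square$

The singular endpoint allows us to estimate the loss of a candidate to a smaller order than the rate. Put $\Lambda'=(2j_{\max}+1)\Lambda$ and $\epsilon_n=1/\log\log n$.

**Lemma 7.3.** *There are statistics $\hat D_j(w_l)$ such that, on an overwhelming event,*
$$\big|\hat D_j(w_l)-\|w_l-\vartheta\|_q\big|\le\epsilon_nr_j$$
*for all $j\ge j_0$ and $l\le j$ with $\|w_l-\vartheta\|_{\infty,Q}\le\Lambda'r_j$.*

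*Proof of Lemma 7.3:* Let $\Phi$ be smooth, supported in $[-2\Lambda',2\Lambda']$, and equal to $(t^2+1/\log n)^{q/2}$ on $[-\Lambda',\Lambda']$, with $|\Phi''|\le(\log n)^C$. Define its fractional derivative
$$\psi(y)=\frac1{\Gamma(\hat\gamma)\Gamma(2-\hat\gamma)}\int_y^\infty\Phi''(z)(z-y)^{1-\hat\gamma}\,dz .$$
It vanishes for $y>2\Lambda'$ and is bounded by $(\log n)^C$ on $[-\Lambda',\infty)$. Fubini's theorem and the beta integral give
$$\int_0^\infty\psi(t+z)\,z^{\hat\gamma-1}dz=\int_t^\infty\Phi''(z)(z-t)\,dz=\Phi(t).\tag{7.2}$$
Put
$$W_i=\frac{\psi\big((Y_i-y_--w_l(x_i))/r_j\big)}{\hat a\,r_j^{\hat\gamma}},\qquad\hat D_j(w_l)=r_j\Big(\frac1{|V|}\sum_{i\in V}W_i\Big)_+^{1/q}.$$

Condition on the training sample, and suppose that $e=(\vartheta-w_l)/r_j$ is bounded by $\Lambda'$. Since $r_j\le n^{-c'}$, Definition 2.4 and Lemma 7.1 show that $r_j^{1-\hat\gamma}f(y_-+r_jz)/\hat a$ is within $n^{-c'}$ of $z^{\hat\gamma-1}$ in $L^1(0,3\Lambda')$. By (7.2),
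$$EW_i=\Phi(e(x_i))+O(n^{-c'}).$$
Both $|W_i|$ and $EW_i^2$ are at most $r_j^{-\gamma}(\log n)^C$, and $|V|r_j^\gamma\ge n^{c'}$. By Bernstein's inequality, the average of the $W_i$ is within $n^{-c'}$ of its mean on an overwhelming event, simultaneously for all pairs $(l,j)$. Then $\hat D_j(w_l)/r_j$ is within $O((\log n)^{-1/2})$ of the empirical $L^q$-norm of $e$ on $V$.

On each $j$-cell, $e$ is within $C(\log n)^{-s_{\min}}$ of a polynomial of bounded degree which is bounded by $2\Lambda'$. The cells have side at least $n^{c'-1/d}$. By Markov's inequality, the empirical and the Lebesgue $L^q$-norms of this piecewise polynomial differ by $O(n^{-c'})$. All these errors are $o(\epsilon_n)$. $\square$

*Proof of Theorem 2.2:* Put $v_1=w_1$. For $j\ge2$, set $v_j=w_j$ if
$$\|v_{j-1}-\tilde\vartheta_j\|_{\infty,Q}>2j\Lambda r_j\qquad\text{or}\qquad\hat D_j(w_j)<\hat D_j(v_{j-1})-2\epsilon_nr_j,$$
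and set $v_j=v_{j-1}$ otherwise. The estimator is $v_{j_{\max}}$, truncated at $\pm\log n$.

By construction, $v_j\in\{w_1,\dots,w_j\}$ and $\|v_j-\tilde\vartheta_j\|_{\infty,Q}\le2j\Lambda r_j$. We work on (7.1) and the event of Lemma 7.3. At step $j_0$, either $v_{j_0}=w_{j_0}$ or both conditions fail. In the latter case Lemma 7.3 applies to both competitors. So in either case
$$\|v_{j_0}-\vartheta\|_q\le\|w_{j_0}-\vartheta\|_q+4\epsilon_nr_{j_0}.$$
For $j>j_0$ the first condition cannot hold, because
$$\|v_{j-1}-\tilde\vartheta_j\|_{\infty,Q}\le2(j-1)\Lambda r_{j-1}+\Lambda r_{j-1}+\Lambda r_j\le2j\Lambda r_j .$$
By Lemma 7.3, a switch under the second condition decreases the true loss. The bound for $v_{j_0}$ therefore holds for $v_{j_{\max}}$ as well. Since $r_{j_0}\asymp r$, Lemma 7.2 and Minkowski's inequality give the upper bound. The lower bound is Proposition 6.1. $\square$

## 8. The risk in supremum norm

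We now put
$$\ell=\frac{d\log n}{\gamma s+d},\qquad h=\Big(\frac{\ell}{n(2L)^\gamma}\Big)^{1/(\gamma s+d)},\qquad r=Lh^s .$$
Then $nh^d(2r)^\gamma=\ell$ and $h^{-d}=e^{\ell(1+o(1))}$. Theorem 2.3 asserts that the minimax risk is $(\omega+o(1))r$.

By Lemma 4.1, $e^{-c(\lambda)}$ is the Hellinger transform of a binary experiment. Hence $c$ is smooth, concave and non-negative on $(0,1)$, and so it is bounded. Concavity also makes the convergence defining $c$ locally uniform in $\lambda$. The functional $\mathcal C$ is invariant under translations and under $g\mapsto-g$, and $\mathcal C(g)\asymp\int|g|^\gamma$. It follows that $0<\omega<\infty$.

Let $W$ be a fixed cube. Suppose that two regression functions, with observation densities $p_i$ and $p_i'$, differ by $2r\,v((\cdot-z)/h)$ on $z+hW\subset Q$. A Riemann sum approximation gives
$$\sum_{x_i\in z+hW}\Big(1-\int p_i^{1-\lambda}p_i'^{\,\lambda}\Big)=\ell\,\big(I_W(v,\lambda)+o(1)\big).\tag{8.1}$$
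This is uniform in $z$, in $v\in G$ bounded on $W$, and in $\lambda$ in compact subsets of $(0,1)$.

*Proof of Theorem 2.3:* Fix $\epsilon\in(0,\omega)$.

*Lower bound.* There is a compactly supported $g\in G$ with $\mathcal C(g)<1$ and $g(0)\ge\omega-\epsilon$. To see this, note that a function feasible in (2.7) tends to zero at infinity, together with its derivatives up to order $k$. Multiply it by a smooth cut-off that falls from one to zero between the radii $R$ and $R+1$. Apply (5.2) with $P=0$ and with $x$ the point farther from the origin. The seminorm of the product is then at most $1+o(1)$ as $R\to\infty$. Multiplication by a constant slightly below one gives $g$.

Choose $m\asymp h^{-d}$ points $z\in Q_0$ on a lattice with spacing $Kh$. For large fixed $K$ and large $n$, all functions $r\sum_z\pm g((\cdot-z)/h)$ belong to $\Theta(s,L,M)$. Draw the signs independently and uniformly.

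Let $p_\pm$ be the two joint densities of the observations near one point $z$, and write $I(\lambda)=I_{\mathbb R^d}(g,\lambda)$. By (8.1),
$$\ell^{-1}\log\int p_-^{1-\lambda}p_+^\lambda\to-I(\lambda),\qquad 0<\lambda<1.$$
Let $X=\ell^{-1}\log(p_+/p_-)$. Since $I$ is differentiable, the exponential Markov inequality shows that $X\to-I'(\lambda)$ in probability under the density proportional to $p_-^{1-\lambda}p_+^\lambda$. Moreover
$$\min(p_-,p_+)=p_-^{1-\lambda}p_+^\lambda\min\big(e^{-\lambda\ell X},e^{(1-\lambda)\ell X}\big)$$
where both densities are positive. Hence
$$\liminf\ \ell^{-1}\log\int\min(p_-,p_+)\ge-I(\lambda)-\max\{-\lambda I'(\lambda),\,(1-\lambda)I'(\lambda)\}.$$

If $I'$ has a zero, take $\lambda$ there. If $I'<0$ throughout, let $\lambda\downarrow0$; concavity gives $|I'(\lambda)|\le|I'(1/2)|$, so the maximum tends to zero. The case $I'>0$ is symmetric. Thus the lower limit is at least $-\mathcal C(g)>-1$, uniformly in $z$.

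The probability of recovering all $m$ signs is at most $\prod_z(1-\frac12\int\min(p_-,p_+))$, which tends to zero. An estimator with error below $rg(0)$ recovers them all. So the minimax risk is at least $(\omega-\epsilon-o(1))r$.

*Upper bound.* There are a cube $W=[-R,R]^d\supset Q$ and $\eta>0$ such that
$$v\in G,\quad\|v\|_{\infty,Q}\ge\omega+\epsilon\quad\Longrightarrow\quad\sup_\lambda I_W(v,\lambda)>1+3\eta.\tag{8.2}$$
Otherwise, letting $R\to\infty$ and $\eta\to0$, compactness would give $v\in G$ with $\mathcal C(v)\le1$ and $\|v\|_{\infty,Q}\ge\omega+\epsilon$. This contradicts (2.7).

Replacing $\lambda$ by $(1-2\lambda_0)\lambda+\lambda_0$ reduces a non-negative concave function by at most the factor $1-2\lambda_0$. We may thus restrict $\lambda$ in (8.2) to an interval $[\lambda_0,1-\lambda_0]$ and keep the bound $1+2\eta$.

Take a pilot $\tilde\vartheta$ of mesh $h$. By (3.1), for a large constant $K$ we have $\|\tilde\vartheta-\vartheta\|_{\infty,Q}\le Kr$ outside an event of probability $o(r/\log n)$. For $\delta\le\min(\epsilon,1)$, let $\mathcal N$ be a maximal $\delta$-separated subset of $G$ in $\|\cdot\|_{\infty,W}$. The number of its points in a ball of radius $2K+2$ is bounded, whatever the centre.

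Cover $Q_0$ by $O(h^{-d})$ cubes $z+hQ$. For each of them put $g=\vartheta(z+h\cdot)/r$, and define $\tilde g$ likewise from the pilot. The *contestants* are the points of $\mathcal N$ within $K+1$ of $\tilde g$ on $W$. Test each pair of contestants whose distance on $Q$ is at least $2(\omega+\epsilon)$, using Lemma 3.1 and the data in $z+hW$. A contestant *survives* if it loses no test. Estimate $g$ on $Q$ by the pointwise midpoint between the largest and smallest survivor, or by $\tilde g$ if there is none.

Any two survivors differ by less than $2(\omega+\epsilon)$ on $Q$. If the net point $g_0$ nearest to $g$ survives, the error is therefore at most $\omega+\epsilon+\delta$.

When the pilot is accurate, $g_0$ is a contestant. All its opponents $g'$ then lie in the deterministic set of net points within $2K+2$ of $g_0$. For each of them, (8.2) applies to $v=(g'-g_0)/2\in G$. By (8.1), (2.3) and Lemma 3.1 with tolerance $\eta'$, the point $g_0$ loses against $g'$ with probability at most
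$$\exp\big(-\ell\,\{1+2\eta-C\eta'-C_{\eta'}\delta^\gamma-o(1)\}\big).$$
Choose first $\eta'$ and then $\delta$ so small that this is at most $e^{-(1+\eta)\ell}$. A union bound over the boundedly many opponents and the $e^{\ell(1+o(1))}$ cubes shows that the error on $Q_0$ is at most $(\omega+2\epsilon)r$ with probability tending to one.

The error is at most $(2K+1)r$ whenever the pilot is accurate, and it is always $O(\log n)$. Hence its expectation is at most $(\omega+2\epsilon+o(1))r$.

*The case $s\le1$.* If $g\in G$ and $g(0)=t>0$, then $g_+\ge(t-|x|^s)_+$, and the latter function belongs to $G$. The least possible value of $\mathcal C(g)$ is therefore
$$t^{\gamma+d/s}\,\sup_\lambda c(\lambda)\int(1-|x|^s)_+^\gamma\,dx.$$
Evaluating the integral in polar coordinates gives (2.8). $\square$

## 9. Discussion

### 9.1. General remarks

The constants depend on the error law only through $\Psi$. For regular errors this means the Fisher information, and for errors of endpoint type it means $(\gamma,a,b)$. Theorem 2.2 shows that, in the latter case and for integrated loss, not knowing these parameters costs nothing to first order.

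No global asymptotic equivalence is used. For $\gamma=1$, the experiments $\mathcal E_\nu(F)$ are finite sub-experiments of the PPP model of Meister and Reiß (2013). Those authors show that regression and the PPP model are not equivalent over Lipschitz classes. The exact regression risks are nevertheless determined by that model, at every positive regularity.

### 9.2. The effective noise level

For Gaussian errors of variance $\sigma^2$ we have $\sup_\lambda c(\lambda)=1/(8\sigma^2)$. With $d=1$, formula (2.8) then returns the constant of Korostelev (1993).

For two jumps, $c(\lambda)=a(1-\lambda)+b\lambda$. The Hellinger distance corresponds to $\lambda=1/2$ and sees the total jump size $a+b$, which Meister and Reiß (2013) use to define a noise level. The supremum norm sees $\max(a,b)$ instead when $s\le1$. For Lipschitz functions of one variable, the minimax risk is
$$(1+o(1))\,\frac12\sqrt{\frac{L\log n}{n\,\max(a,b)}}.$$
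Thus the smaller jump does not reduce this risk to first order, even when the two jumps are equal.

### 9.3. Limitations

Unlike Pinsker's constant, $\kappa_q$ is characterized variationally, and we have no closed form for it. The estimators are theoretical constructions and are not claimed to be computationally efficient. Theorem 2.3 excludes the boundary of $Q$, where the windows are one-sided and lead to a different extremal problem. Its estimator uses $f$, $s$ and $L$, and the exact cost of adaptation in the supremum norm under non-regular errors is left open.
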